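\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Et}{\tilde{\mathrm{E}}}
\newcommand{\Var}{\mathrm{Var}}

\title{Optimal Conformal Prediction Intervals\\ under General Working Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal prediction with a posterior predictive conformity measure lets a small area borrow information without giving up frequentist coverage. Bersson and Hoff showed that, for a conjugate normal working model, the resulting region is an interval whose endpoints are order statistics. In this article, we determine all working models with continuous marginal densities for which this is so. The regions based on $n$ observations are intervals, for all samples and error rates, if and only if every posterior predictive density based on $n-1$ observations is unimodal. In that case the order statistic formula continues to hold. Otherwise there is an error rate at which every valid interval procedure exceeds the minimum expected length by a fixed positive amount. We verify the condition for log-concave location-scale models, and for normal sampling under an arbitrary prior we reduce it to a posterior moment inequality. Student $t$ and horseshoe priors give exact intervals above explicit sample sizes. Independent normal and inverse-gamma priors, a common small area model, give disconnected regions for some samples once $n$ is large.

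\smallskip\noindent\textit{Keywords}: Exchangeability; Heavy-tailed prior; Hierarchical model; Log-concavity; Prediction region; Unimodality.
\end{abstract}

\section{Introduction}\label{intro}

Surveys that cover many subpopulations often leave only a handful of observations in each. A prediction for one such area is more precise if it draws on the others through a hierarchical model, but the coverage of a model-based region may then be poor in areas that the model describes badly. The `frequentist and Bayes' (FAB) conformal method of \citet{Hoff2023} avoids this difficulty. It scores candidates by the posterior predictive density of a working model. Coverage follows from exchangeability alone, and the expected volume under the working model is minimal among regions with the same coverage.

To be reported and computed easily, the region should be an interval. \citet[Theorem 2]{Bersson2022} proved that it is one under the working model
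\begin{equation}\label{nig}
Y_1,\dots,Y_n\sim N(\theta,\sigma^2),\qquad \theta\sim N(\mu,\tau^2\sigma^2),\qquad 1/\sigma^2\sim Gamma(a/2,b/2).
\end{equation}
They showed that the interval contains the posterior mean, and that its endpoints are order statistics of the observations and their reflections. Their proof depends on the algebra of the conjugate family, and some restriction on the model is needed. For instance, let the sampling model be $N(\theta,1)$ with $\theta=\pm2$ equally likely. For the sample $(0,1)$, the region with coverage $2/3$ contains $-1$ and $0$ but not $-1/2$, as can be checked from Lemma \ref{swap} below.

Later work has considered other working models. \citet{Bersson2025} treat categorical data, and \citet{Deliu2025} review closed forms and Monte Carlo methods, including the importance sampling method of \citet{Fong2021}. \citet{Ashouritaklimi2026} use a horseshoe prior, together with a search that recovers the region provided it is an interval. They prove the interval property for an empirical Bayes substitute for their score. \citet{Shen2026} prove it for another empirical Bayes score when the sample is large enough. Outside the Bayesian setting, \citet{Feng2026} shows that regions built from certain energy scores are star-shaped. These results give sufficient conditions for particular scores. We are not aware of a necessary and sufficient condition for the Bayes-optimal score.

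In this article, we give such a condition. The FAB regions are intervals exactly when the posterior predictive densities based on one fewer observation are unimodal, that is, exactly when the corresponding Bayesian highest density regions are intervals. No parametric form, conjugacy or log-concavity is assumed. Sufficiency rests on the fact that, under any working model, the $n$ comparison sets that define the region have a common point. For necessity, the difficulty is that a hole in one comparison set may be filled by the others. We show that this cannot happen for all samples.

The remainder is organized as follows. Section \ref{main} reviews the FAB method and presents the characterization. Section \ref{models} works out the condition for several classes of models, and recovers the result of Bersson and Hoff. Section \ref{sap} considers small area models, and Section \ref{disc} is a discussion. Proofs are collected in the appendices.

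\section{Bayes-Optimal Conformal Prediction}\label{main}

\subsection{Review of the FAB Region}

A working model on a sample space $\Y$ consists of densities $f_\omega$ and a prior distribution $\Pi$ for $\omega$. The observations are i.i.d.\ given $\omega$, so their marginal density is
\[
m(y_1,\dots,y_r)=\int\prod_{i=1}^r f_\omega(y_i)\,\Pi(d\omega).
\]
We assume that $0<m<\infty$ for $r\le n+1$. The posterior predictive density is $p(t|\y)=m(\y,t)/m(\y)$. We write $\y_{-i}$ for $\y$ with its $i$th entry deleted.

Given a sample $\y\in\Y^n$ and a candidate $t$, the FAB conformity scores are $c_i(t)=p(y_i|\y_{-i},t)$ for $i\le n$, and $c_{n+1}(t)=p(t|\y)$. Define the comparison sets and their count by
\[
S_i=\{t:c_i(t)\le c_{n+1}(t)\},\qquad N_{\y}(t)=\#\{i\le n:t\in S_i\}.
\]
The conformal $p$-value is $(1+N_{\y}(t))/(n+1)$ \citep{Vovk2005}. The FAB region with error rate $\alpha$ is therefore
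\[
A_k(\y)=\{t:N_{\y}(t)\ge k\},\qquad k=\lfloor\alpha(n+1)\rfloor.
\]
We call $k$ the \emph{level}, and consider the nontrivial levels $1\le k\le n$.

Suppose that $\Y$ is an interval and that densities are taken with respect to Lebesgue measure. A possibly randomized procedure $A$ is \emph{valid at level $k$} if its coverage is at least $1-k/(n+1)$ under every exchangeable distribution with a density. Its Bayes risk $R(A)$ is its expected length under the working model. Let $R_k^*$ be the infimum of $R(A)$ over these procedures. The FAB region is valid, and it attains $R_k^*$ when ties have probability zero \citep{Hoff2023,Tibshirani2026}. Appendix \ref{orbits} gives the form of this Neyman--Pearson argument that we need.

\subsection{Comparison Sets under a General Working Model}

Since $c_i(t)=m(\y,t)/m(\y_{-i},t)$ and $c_{n+1}(t)=m(\y,t)/m(\y)$, the scores share a numerator. This known reduction \citep{Hoff2023,Ashouritaklimi2026} gives the following description.

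\begin{lemma}\label{swap}
For each $i\le n$,
\[
S_i=\{t:m(\y_{-i},t)\ge m(\y)\}=\{t:p(t|\y_{-i})\ge p(y_i|\y_{-i})\}.
\]
\end{lemma}

Thus each $S_i$ is a highest density region, but each comes from a different predictive density. The next lemma ties them together. It holds on any sample space.

\begin{lemma}\label{common}
For every working model and every sample $\y$:
\begin{enumerate}
\item[(i)] $A_k(\y)$ contains at least $n-k+1$ of the observations, counted with multiplicity. In particular, some observation belongs to all of $S_1,\dots,S_n$.
\item[(ii)] If $\E[\log\{f_\omega(t)/f_\omega(y_i)\}\,|\,\y]\ge0$ for every $i$, then $t$ belongs to every $A_k(\y)$.
\end{enumerate}
\end{lemma}

Part (ii) applies to the Bayes point prediction under the loss $-\log f_\omega(t)$. For $N(\theta,\sigma^2)$ sampling with any prior, this prediction is
\begin{equation}\label{tilde}
\tilde\theta(\y)=\frac{\E[\theta/\sigma^2|\y]}{\E[1/\sigma^2|\y]},
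\end{equation}
whenever these expectations are finite. Indeed, at $t=\tilde\theta$ the expectation in (ii) equals $(y_i-\tilde\theta)^2\,\E[1/\sigma^2|\y]/2$. Under Model \ref{nig}, or if $\sigma$ is known, $\tilde\theta$ is the posterior mean.

\subsection{Characterization and Computation}

From now on $\Y\subset\R$ is an interval unless we say otherwise. A density on $\Y$ is \emph{unimodal} if each of its upper level sets is an interval. A region might fail to be an interval only because of ties or isolated points, which would have no effect on its risk. We therefore use a stronger notion of failure. Let
\[
N^>_{\y}(t)=\#\{i\le n:m(\y_{-i},t)>m(\y)\}.
\]

\begin{definition}[gap]
A working model has a gap at level $k$ if there are a sample $\y$ and points $t_1<t_0<t_2$ such that $N_{\y}(t_0)<k\le\min\{N^>_{\y}(t_1),N^>_{\y}(t_2)\}$.
\end{definition}

\begin{lemma}\label{zigzag}
Let $m$ be continuous on $\Y^n$. If $p(\cdot|\z)$ is not unimodal for some $\z\in\Y^{n-1}$, then there is a gap at some level.
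\end{lemma}

\begin{lemma}\label{price}
Let $m$ be continuous on $\Y^n$, and suppose there is a gap at level $k$. Then, for all $\y$ in a nonempty open set, $A_k(\y)$ differs from every interval by a set of positive length. Moreover, there is a $\delta>0$ such that $R(A)\ge R_k^*+\delta$ for every interval-valued procedure $A$ that is valid at level $k$.
\end{lemma}

These lemmas lead to the main result.

\begin{theorem}\label{mainthm}
For any working model with $m$ continuous on $\Y^n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $p(\cdot|\z)$ is unimodal for every $\z\in\Y^{n-1}$;
\item[(b)] $A_k(\y)$ is an interval for every $k$ and every $\y$;
\item[(c)] $A_k(\y)$ is an interval up to a null set, for every $k$ and almost every $\y$.
\end{enumerate}
If they hold, each $S_i$ is an interval. With $\boldsymbol v$ the vector of the $2n$ endpoints of $S_1,\dots,S_n$, some of which may be infinite,
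\begin{equation}\label{endpoints}
A_k(\y)=\big[\boldsymbol v_{(k)},\boldsymbol v_{(2n-k+1)}\big]\cap\Y .
\end{equation}
This interval has risk $R_k^*$ if the sets $\{t:p(t|\z)=c\}$ have length zero for all $\z$ and $c$. If (a)--(c) fail, there are a level $k$ and a $\delta>0$ such that every interval-valued procedure valid at that level has risk at least $R_k^*+\delta$.
\end{theorem}

Under (a), the region is obtained without a grid:
\begin{enumerate}
\item find an observation $y^*$ with $N_{\y}(y^*)=n$, which exists by Lemma \ref{common};
\item for each $i$, locate the endpoints of $S_i$ by bisection on either side of $y^*$;
\item sort the endpoints and apply Equation \ref{endpoints}.
\end{enumerate}
If $p(\cdot|\y_{-i})$ is not constant on any interval, then $y_i$ is one endpoint of $S_i$, so only the other has to be found.

The implication from (a) to (b) does not use continuity. It holds for count data, where an interval is a set of consecutive integers. If $\Y\subset\R^d$ and the predictive densities have convex upper level sets, the same proof shows that $A_k(\y)$ is star-shaped about $y^*$. The converse, however, fails for discrete data. Take $\Y=\{1,2,3\}$, $n=2$, and equal prior weights on the probability vectors $(6,2,1)/9$ and $(1,2,6)/9$. Then $p(\cdot|2)\propto(14,8,14)$ is not unimodal, although enumeration shows that every region is an interval.

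Since a study usually reports one error rate, one may ask whether (b) at a single level already implies (a). It does not, and in fact no level can be omitted from (b).

\begin{proposition}\label{onelevel}
For every $n\ge2$ and $k_0\in\{1,\dots,n\}$, there is a working model on $[0,1]$, consisting of three smooth positive densities, that has a gap at level $k_0$ while $A_k(\y)$ is an interval for all $\y$ and all $k\neq k_0$.
\end{proposition}

\section{Comparison of Working Models}\label{models}

In this section $\Y=\R$ and $Y_i=\theta+\sigma\epsilon_i$, where the $\epsilon_i$ are i.i.d.\ with a positive log-concave density. We assume that the prior satisfies $\E[\sigma^{-n-1}]<\infty$, so that $m$ is positive, finite and continuous. We say that a model \emph{yields intervals} at sample size $n$ if (a)--(c) of Theorem \ref{mainthm} hold.

\subsection{Log-Concave Location-Scale Models}

We use the parameters $(\xi,\rho)=(\theta/\sigma,1/\sigma)$, in which the likelihood is log-concave \citep{Pratt1981}.

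\begin{theorem}\label{logconcave}
Suppose the prior density of $(\xi,\rho)$ is $\rho^{a-1}q(\xi,\rho)$, where $a>0$ and $q$ is log-concave. Then the model yields intervals at every sample size.
\end{theorem}

This covers normal, logistic, Laplace and Gumbel errors. Model \ref{nig} is the case of normal errors with $\log q=-b\rho^2/2-(\xi-\mu\rho)^2/(2\tau^2)$ up to a constant. The conditional Laplace prior of \citet{Park2008}, with an inverse-gamma prior on $\sigma^2$, is another case.

For normal errors and $\theta|\sigma\sim N(\mu,\tau^2\sigma^2)$, the endpoints are explicit, whatever the prior on $\sigma$. Here $m(\y)$ is a strictly decreasing function of $\min_\theta\{\sum_i(y_i-\theta)^2+(\theta-\mu)^2/\tau^2\}$. This is a convex quadratic in each coordinate, so $S_i$ has endpoints
\[
y_i\qquad\text{and}\qquad 2\,\frac{\mu/\tau^2+\sum_{j\ne i}y_j}{1/\tau^2+n-1}-y_i .
\]
The second is the reflection $g(y_i)$ of \citet{Bersson2022}. Their Theorem 2 therefore follows from Lemma \ref{common} and Theorem \ref{mainthm}.

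\subsection{Normal Sampling with an Arbitrary Prior}

For normal errors, unimodality can be decided from posterior moments. These moments are finite for every sample whose entries are not all equal; we call such a sample nonconstant.

\begin{theorem}\label{normal}
Let $n\ge3$, let the errors be standard normal, and let $(\theta,\sigma)$ have any prior as above. The model yields intervals if and only if
\begin{equation}\label{criterion}
\E\left[\frac{(\theta-\tilde\theta(\y))^2}{\sigma^4}\,\Big|\,\y\right]\le \E\left[\frac1{\sigma^2}\,\Big|\,\y\right]
\end{equation}
for every nonconstant sample $\y$ with $y_n=\tilde\theta(\y)$.
\end{theorem}

The criterion applies to heavy-tailed priors, which are outside the scope of Theorem \ref{logconcave}.

\begin{corollary}\label{heavy}
Let the errors be standard normal and $1/\sigma^2\sim Gamma(a/2,b/2)$. Let $\theta=\mu+\sigma\xi$, where $\xi$ is independent of $\sigma$ and has a positive, continuously differentiable density $\pi$. If $|\pi'(\xi)/\pi(\xi)|\le L$ and $|\xi\pi'(\xi)/\pi(\xi)|\le D$ for all $\xi$, then the model yields intervals whenever $n\ge4+4L+2D$.
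\end{corollary}

For a $t$ density with $\nu$ degrees of freedom and scale $\tau$, one may take $L=(\nu+1)/(2\tau\sqrt\nu)$ and $D=\nu+1$.

\subsection{Known Variance}

When $\sigma$ is known the criterion is simpler, and the behavior in Proposition \ref{onelevel} does not occur at levels $k\ge2$. Let $V_n=\sup_{\y\in\R^n}\Var(\theta|\y)$.

\begin{theorem}\label{known}
Let $n\ge2$, let the sampling model be $N(\theta,\sigma^2)$ with $\sigma$ known, and let $\theta$ have any prior. If $V_n\le\sigma^2$, the model yields intervals. If $V_n>\sigma^2$, it has a gap at every level $k\in\{2,\dots,n\}$. Furthermore, $V_{n+1}\le V_n$.
\end{theorem}

A fixed prior thus has a threshold sample size, possibly infinite, at and above which it yields intervals.

\begin{corollary}\label{examples}
In the setting of Theorem \ref{known}:
\begin{enumerate}
\item[(i)] A positive prior density with $(\log\pi)''\le C$ yields intervals if $n\ge1+C\sigma^2$. For a $t$ prior with $\nu$ degrees of freedom and scale $\tau$, $C=(\nu+1)/(8\nu\tau^2)$.
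\item[(ii)] The horseshoe prior $\theta|\tau\sim N(0,\tau^2\sigma^2/n)$, with $\tau$ standard half-Cauchy, yields intervals for every $n\ge2$.
\item[(iii)] If the prior gives no mass to an open interval of length greater than $2\sigma$, and positive mass to each side of it, then there is a gap at every level $k\ge2$ for every $n\ge2$.
\end{enumerate}
\end{corollary}

Part (ii) is the heavy-tailed working model of \citet{Ashouritaklimi2026} with $\sigma$ held fixed. It does not cover the version in their experiments, where $\sigma$ is estimated from the augmented sample.

\section{FAB Small Area Prediction}\label{sap}

With independent samples from several areas, the prior for area $j$ may be any function of the data from the other areas. Conditioning on those data shows that the coverage in area $j$ is unaffected. The results above then apply to that prior. For example, if the sampling variance is treated as known, the random effects may have any estimated distribution, and Theorem \ref{known} decides whether the optimal regions are intervals.

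The spatial model of \citet[Section 4]{Bersson2022} has normal area means and inverse-gamma area variances that are independent of the means. Given the hyperparameters and the other area means, the model for one area is
\begin{equation}\label{indep}
Y_1,\dots,Y_n\sim N(\theta,\sigma^2),\qquad\theta\sim N(\mu,\eta^2),\qquad1/\sigma^2\sim Gamma(a/2,b/2),
\end{equation}
with $\theta$ and $\sigma$ independent. They convert this to Model \ref{nig} by setting $\tau^2=\eta^2/\hat\sigma^2$, where $\hat\sigma^2$ is estimated from the other areas. This step preserves coverage, but the next result shows that it changes the shape of the optimal region.

\begin{theorem}\label{fh}
For every $\mu\in\R$ and $\eta,a,b>0$, there is an $n_0$ such that Model \ref{indep} has a gap at every level $k\in\{1,\dots,n\}$ for every $n\ge n_0$.
\end{theorem}

If $a>1$, then $R_k^*$ is finite, because the distance to average conformal interval has length at most three times the sample range. By Lemma \ref{price}, no valid interval procedure is then Bayes-optimal for Model \ref{indep} when $n\ge n_0$. The samples used in the proof are tightly clustered and far from $\mu$. For such a sample the posterior is divided between a distant mean with a small variance and a typical mean with a large variance. These samples are rare under the working model, so the loss in Bayes risk may be very small. They are, however, the kind of sample that an outlying area can produce.

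\section{Discussion}\label{disc}

The interval form of the FAB region does not depend on conjugacy. It holds exactly when the predictive densities based on $n-1$ observations are unimodal, and the endpoints are then always order statistics of the endpoints of the comparison sets. When unimodality fails, reporting an interval has a positive cost in Bayes risk at some error rate.

Some questions remain. We do not identify the best interval procedure when there is a gap, and our bound $\delta$ on its excess risk is not meant to be sharp. Neither are the sample sizes in Corollary \ref{heavy} and Corollary \ref{examples}(i). Theorem \ref{known} makes no claim about the level $k=1$ when $V_n>\sigma^2$. Finally, covariates may enter through the prior or through residuals from a fixed predictor. If a regression on unit-level covariates is fitted within the area, Lemma \ref{common} no longer supplies a common point at the new covariate value.

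\appendix

\section{Reduction to Permutation Averages}\label{orbits}

The following is the Neyman--Pearson argument of \citet{Hoff2023}, with the remainder term retained. Fix $k$ and put $\alpha=k/(n+1)$. For $\w\in\Y^{n+1}$, let $m_i=m(\w_{-i})$, and let $\Lambda(\w)$ be the average of the $k$th and $(k+1)$th largest of $m_1,\dots,m_{n+1}$. For a procedure $A$, let $I_A(\w)$ be the probability, over its randomization, that $w_{n+1}\in A(w_1,\dots,w_n)$. Put $e_A=1-I_A$ where $m_{n+1}<\Lambda$, and $e_A=I_A$ elsewhere.

\begin{lemma}\label{np}
Every procedure valid at level $k$ satisfies
\[
R(A)\ge R_k^*+\int|m_{n+1}-\Lambda|\,e_A\,d\w .
\]
If the sets $\{t:p(t|\z)=c\}$ all have length zero, then $R(A_k)=R_k^*$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{np}]
Let a bar denote the average over permutations of $\w$. Validity implies $\overline{I_A}\ge1-\alpha$ almost everywhere. Otherwise it would fail for the uniform distribution on a bounded symmetric set on which $\overline{I_A}<1-\alpha$. Now
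\[
m_{n+1}I_A=\Lambda I_A-(\Lambda-m_{n+1})^++|m_{n+1}-\Lambda|\,e_A ,
\]
and $\Lambda$ is symmetric. Averaging gives
\[
\overline{m_{n+1}I_A}=r_k+\Lambda\,\{\overline{I_A}-(1-\alpha)\}+\overline{|m_{n+1}-\Lambda|\,e_A},
\]
where $(n+1)r_k(\w)$ is the sum of the $n+1-k$ smallest $m_i$. The left side integrates to $R(A)$, and the three terms on the right are nonnegative almost everywhere.

Consider the procedure that rejects $w_{n+1}$ when $m_{n+1}$ is among the $k$ largest $m_i$, with ties broken at random. It is valid, and the last two terms vanish for it. Hence $R_k^*=\int r_k\,d\w$, which gives the inequality. Under the condition on level sets, the $m_i$ are distinct almost everywhere by Fubini's theorem, so this procedure agrees with $A_k$ almost everywhere.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{swap}]
Cancel the positive factor $m(\y,t)$ from $c_i(t)\le c_{n+1}(t)$ to obtain the first expression. Divide by $m(\y_{-i})$ to obtain the second.
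\end{proof}

\begin{proof}[Proof of Lemma \ref{common}]
(i) Draw an arrow from $j$ to $i$ if $y_j\notin S_i$, that is, if $m(\y_{-i},y_j)<m(\y)$. Suppose there is a cycle $i_1\to\dots\to i_r\to i_{r+1}=i_1$. Put
\[
L_l(\omega)=f_\omega(y_{i_l})\prod_{j\ne i_{l+1}}f_\omega(y_j),\qquad l=1,\dots,r.
\]
The geometric mean of $L_1,\dots,L_r$ is $\prod_jf_\omega(y_j)$, and their arithmetic mean is at least as large. Integrating against $\Pi$ gives
\[
\frac1r\sum_{l=1}^rm(\y_{-i_{l+1}},y_{i_l})\ge m(\y),
\]
although every term in the sum is less than $m(\y)$. So there are no cycles, and the indices can be listed so that all arrows point to earlier indices. The observation in position $q$ is then missing from at most $q-1$ of the sets $S_i$. It belongs to $A_k(\y)$ if $q\le n-k+1$.

(ii) The posterior is concentrated on $\{f_\omega(y_i)>0\}$. Restricting the integral that defines $m(\y_{-i},t)$ to this set and applying Jensen's inequality,
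\[
\frac{m(\y_{-i},t)}{m(\y)}\ge\E\left[\frac{f_\omega(t)}{f_\omega(y_i)}\,\Big|\,\y\right]\ge\exp\E\left[\log\frac{f_\omega(t)}{f_\omega(y_i)}\,\Big|\,\y\right]\ge1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{zigzag}]
Let $F(t)=m(\z,t)$. There are points $x_-<x_0<x_+$ with $F(x_0)<\min\{F(x_-),F(x_+)\}$. Choose heights
\[
F(x_0)=h_0<h_1<\dots<h_{n+1}<\min\{F(x_-),F(x_+)\}.
\]
Suppose there is no gap. We construct $x_1,\dots,x_{n+1}\in(x_-,x_+)$ with $F(x_r)=h_r$ such that the counts
\[
K_r=\#\{j\le n-1:m(\z_{-j},x_r,x_{r-1})\ge h_r\}
\]
are strictly decreasing. This is a contradiction, as $K_1,\dots,K_{n+1}$ all lie in $\{0,\dots,n-1\}$.

Take any $x_1\in(x_-,x_+)$ with $F(x_1)=h_1$. Given $x_{r-1}$ and $x_r$ with $r\le n$, consider the sample $\y=(\z,x_r)$, for which $m(\y)=h_r$. Since $F(x_{r-1})<h_r$, the point $x_{r-1}$ is not in $S_n$, and so $N_{\y}(x_{r-1})=K_r$.

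By continuity there are $t_1\in(x_-,x_{r-1})$ and $t_2\in(x_{r-1},x_+)$ with $F(t_1)=F(t_2)=h_{r+1}$. If $N^>_{\y}(t_1)$ and $N^>_{\y}(t_2)$ both exceeded $K_r$, there would be a gap at level $K_r+1$. So we may choose $x_{r+1}\in\{t_1,t_2\}$ with $N_{\y}^>(x_{r+1})\le K_r$.

The index $n$ is counted in $N_{\y}^>(x_{r+1})$, because $F(x_{r+1})>h_r$. Every $j$ counted in $K_{r+1}$ is also counted there, because the symmetry of $m$ gives
\[
m(\y_{-j},x_{r+1})=m(\z_{-j},x_{r+1},x_r)\ge h_{r+1}>m(\y).
\]
Hence $K_{r+1}+1\le N^>_{\y}(x_{r+1})\le K_r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{price}]
As functions of $(\y,t)$, $N^>$ is lower semicontinuous and $N$ is upper semicontinuous. So there are a nonempty open set $U$ of samples and intervals $T_1<T_0<T_2$ of positive length such that, for $\y\in U$, we have $N^>_{\y}\ge k$ on $T_1\cup T_2$ and $N_{\y}<k$ on $T_0$. Every interval misses $T_1$, misses $T_2$, or contains $T_0$. This proves the first claim.

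Let $\w=(\y,t)$, so that $m_{n+1}=m(\y)$. If $N_{\y}^>(t)\ge k$, at least $k$ of the $m_i$ exceed $m(\y)$, so $\Lambda>m(\y)$. If $N_{\y}(t)<k$, at most $k$ of $m_1,\dots,m_{n+1}$ are at least $m(\y)$, so $\Lambda<m(\y)$. By Lemma \ref{np} and the three alternatives above, every valid interval-valued procedure has
\[
R(A)\ge R_k^*+\int_U\ \min_{r=0,1,2}\int_{T_r}|m(\y)-\Lambda(\y,t)|\,dt\,d\y .
\]
The last integral is positive and does not depend on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Assume (a). The step from a common point to order statistics is that of \citet{Bersson2022}; see also \citet{Feng2026}. By Lemma \ref{swap}, each $S_i$ is an interval, closed in $\Y$, with endpoints $l_i\le u_i$. By Lemma \ref{common}, $\max_il_i\le y^*\le\min_iu_i$ for some observation $y^*$. For $t\le y^*$ we have $N_{\y}(t)=\#\{i:l_i\le t\}$, and for $t\ge y^*$ we have $N_{\y}(t)=\#\{i:u_i\ge t\}$. Thus $A_k(\y)=[l_{(k)},u_{(n-k+1)}]\cap\Y$. This is Equation \ref{endpoints}, and it proves (b). The claim about its risk follows from Lemma \ref{np}.

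Clearly (b) implies (c). If (a) fails, Lemma \ref{zigzag} gives a gap. Lemma \ref{price} then shows that (c) fails and gives the final claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onelevel}]
Let $\ell(t)=2+\cos2\pi t$ and $h=\ell'-2\ell$. On $[0,1]$, $h$ has a unique maximizer $t_*\in(1/2,3/4)$, and $h(t_*)=2\sqrt{\pi^2+1}-4>0$. Put $s_*=k_0-1+t_*$. Take densities proportional to $e^{-t}$, $e^{-3t}$ and $e^{-2t}\ell(t)$. For any $\gamma>0$, the prior weights can be chosen so that, up to a constant factor,
\[
m(\y)=e^{-2s}\Big\{e^{s-s_*}+\tfrac13e^{s_*-s}+\gamma\prod_{i=1}^n\ell(y_i)\Big\},\qquad s=\sum_{i=1}^ny_i .
\]
With $s=\sum_jz_j+t$,
\[
\partial_t\,m(\z,t)=e^{-2s}\Big\{\gamma\, h(t)\prod_{j=1}^{n-1}\ell(z_j)-2\cosh(s-s_*)\Big\}.
\]
Let $Z$ be the set of $\z\in\{0,1\}^{n-1}$ with exactly $k_0-1$ ones. At $\gamma_0=2/\{3^{n-1}h(t_*)\}$ the derivative is nonpositive, and it vanishes only when $\z\in Z$ and $t=t_*$. In particular, $m(\z,\cdot)$ is then strictly decreasing for every $\z$.

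Fix a small $\varepsilon$ such that $I=[t_*-2\varepsilon,t_*+2\varepsilon]\subset(\varepsilon,1-\varepsilon)$. Say that $\z$ is near $Z$ if its distance from $Z$ in the maximum norm is less than $\varepsilon$. By compactness, we can choose $\gamma$ slightly larger than $\gamma_0$ so that:
\begin{itemize}
\item the derivative is negative unless $\z$ is near $Z$ and $|t-t_*|<\varepsilon$;
\item $m(\z,t_*-2\varepsilon)>m(\z,t)>m(\z,t_*+2\varepsilon)$ for all $\z$ and all $|t-t_*|\le\varepsilon$.
\end{itemize}
It follows that $S_i=[0,y_i]$ unless $y_i\in I$ and $\y_{-i}$ is near $Z$. A sample has at most one such exceptional index. If it has none, all of its regions are intervals.

If $i$ is exceptional, then $[0,t_*-2\varepsilon]\subset S_i\subset[0,t_*+2\varepsilon]$. Exactly $k_0-1$ of the other sets contain $I$, and the rest miss it. Thus $N_{\y}$ is nonincreasing and at least $k_0$ to the left of $I$. It takes values in $\{k_0-1,k_0\}$ on $I$, and it is nonincreasing and at most $k_0-1$ to the right of $I$. So $A_k(\y)$ is an interval for $k\ne k_0$.

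For $\z\in Z$, the derivative is negative near $t=0$ and positive at $t_*$, so $p(\cdot|\z)$ is not unimodal. Lemma \ref{zigzag} gives a gap, which must be at level $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logconcave}]
Let $f$ be the error density and $p=n+a$. Then
\[
m(\y)=\int_0^\infty\rho^{p-1}H(\rho\y,\rho)\,d\rho,\qquad H(\boldsymbol x,\rho)=\int\prod_{i=1}^nf(x_i-\xi)\,q(\xi,\rho)\,d\xi .
\]
Marginals of log-concave functions are log-concave \citep{Prekopa1973}, so $H$ is log-concave. We show that $m$ has convex upper level sets on $\R^n$, which implies (a). The argument is a version of that of \citet{Ball1988}.

Fix $\y_0,\y_1$ and $\beta\in(0,1)$, and let $\y=(1-\beta)\y_0+\beta\y_1$. For $j=0,1$, let $\rho_j(u)$, $0<u<1$, be the quantile function of the density $\rho^{p-1}H(\rho\y_j,\rho)/m(\y_j)$. This density is positive and continuous on the interior of its support, which is an interval. So $\rho_j$ is continuously differentiable and
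\[
\rho_j^{\,p}\,H(\rho_j\y_j,\rho_j)\,\rho_j'/\rho_j=m(\y_j).
\]
Define the increasing function $\rho(u)$ by $1/\rho=(1-\beta)/\rho_0+\beta/\rho_1$, and put $\gamma=\beta\rho/\rho_1\in(0,1)$. Then
\[
(\rho\y,\rho)=(1-\gamma)(\rho_0\y_0,\rho_0)+\gamma(\rho_1\y_1,\rho_1),\qquad
\frac{\rho'}{\rho}=(1-\gamma)\frac{\rho_0'}{\rho_0}+\gamma\frac{\rho_1'}{\rho_1}.
\]
Apply log-concavity to $H$, and the arithmetic-geometric mean inequality to $\rho$ and $\rho'/\rho$. This gives
\[
\rho^{p}H(\rho\y,\rho)\,\rho'/\rho\ge m(\y_0)^{1-\gamma}m(\y_1)^\gamma\ge\min\{m(\y_0),m(\y_1)\}.
\]
Integrating over $u\in(0,1)$ yields $m(\y)\ge\min\{m(\y_0),m(\y_1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $\lambda=1/\sigma^2$ and
\[
\Psi(s,q)=\log\int\lambda^{n/2}\exp\{\lambda\theta s-\lambda q/2-n\lambda\theta^2/2\}\,d\Pi .
\]
The integrand is bounded when $q>s^2/n$. So on this open set $\Psi$ is a finite, smooth cumulant generating function. For $\z\in\R^{n-1}$, let $s=\sum_j z_j$ and $q=\sum_j z_j^2$. Up to a constant, $\log m(\z,t)$ equals $F(t)=\Psi(s+t,q+t^2)$. When $(\z,t)$ is nonconstant,
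\[
F'(t)=\E[\lambda(\theta-t)|\z,t],\qquad F''(t)=\Var[\lambda(\theta-t)|\z,t]-\E[\lambda|\z,t].
\]
Thus $t$ is a critical point exactly when $t=\tilde\theta(\z,t)$, and at such a point Equation \ref{criterion} says that $F''(t)\le0$. If the criterion fails, some $F$ has a strict local minimum, so (a) fails.

Conversely, assume the criterion. Let $\z$ be nonconstant and let $t_0$ be a critical point of $F$. We claim that $t_0$ is a local maximum. This is clear if $F''(t_0)<0$, so suppose $F''(t_0)=0$. Since $n-1\ge2$, the pairs $(s,q)$ that arise from nonconstant vectors form the open set $\{q>s^2/(n-1)\}$. Hence, for small $\varepsilon$,
\[
G(t,\varepsilon)=\partial_t\,\Psi(s+\varepsilon+t,\ q+2t_0\varepsilon+t^2)
\]
is the function $F'$ of another nonconstant vector. We have
\[
\partial_\varepsilon G(t_0,0)=\Var[\lambda(\theta-t_0)|\z,t_0]=\E[\lambda|\z,t_0]>0 .
\]
By the implicit function theorem, the zeros of $G$ near $(t_0,0)$ form a curve $\varepsilon=\varepsilon(t)$ with $\varepsilon(t_0)=0$. The criterion gives $\partial_tG\le0$ on this curve, so $\varepsilon'(t)=-\partial_tG/\partial_\varepsilon G\ge0$. For $t$ just left of $t_0$ we have $\varepsilon(t)\le0$, and therefore $F'(t)=G(t,0)\ge G(t,\varepsilon(t))=0$. Likewise $F'(t)\le0$ just right of $t_0$. This proves the claim.

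If $p(\cdot|\z)$ were not unimodal, the minimum of $F$ on some compact interval would be less than its values at both ends. The leftmost minimizer would be a critical point that is not a local maximum. So $p(\cdot|\z)$ is unimodal for nonconstant $\z$. Unimodality is preserved under pointwise limits, so it also holds for constant $\z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heavy}]
We may take $\mu=0$. Put $\rho=1/\sigma$, $e=\xi-\rho\bar y$ and $B=b+\sum_i(y_i-\bar y)^2$. Let $\Et$ denote expectation under the posterior reweighted by $\rho^2$, whose density in $(\xi,\rho)$ is proportional to
\[
\rho^{n+a+1}\exp\{-B\rho^2/2-ne^2/2\}\,\pi(\xi).
\]
Then $\tilde\theta=\bar y+\Et[e/\rho]$, and Equation \ref{criterion} becomes $\Et[(e-\rho\,\Et[e/\rho])^2]\le1$.

Integration by parts in $\xi$ gives
\[
n\Et[e|\rho]=\Et[\pi'/\pi\,|\,\rho],\qquad n\Et[e^2|\rho]=1+\Et[e\,\pi'/\pi\,|\,\rho].
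\]
Thus $|\Et[e|\rho]|\le L/n\le1/4$. Also $x=\Et[e^2|\rho]^{1/2}$ satisfies $nx^2\le1+Lx$. Since $n\ge4+2L$, this forces $x\le1/2$, and so $nx^2\le1+L/2$.

Integration by parts along the vector field $\rho^j(\xi,\rho)$ gives, for $j=0$ and $j=-2$,
\[
B\,\Et[\rho^{j+2}]=\Et\big[\rho^j\{n+a+3+j-ne^2+\xi\pi'(\xi)/\pi(\xi)\}\big].
\]
The boundary terms vanish because $\pi$ is bounded and $n+a>0$. It follows that $B\Et[\rho^2]\le n+a+3+D$ and $B\ge(n+a-L/2-D)\Et[\rho^{-2}]$. Hence
\[
\Et[\rho^2]\,\Et[\rho^{-2}]\le\frac{n+a+3+D}{n+a-L/2-D}\le4 .
\]
By the Minkowski and Cauchy--Schwarz inequalities,
\[
\Et[(e-\rho\,\Et[e/\rho])^2]^{1/2}\le\tfrac12+\tfrac14\big(\Et[\rho^2]\,\Et[\rho^{-2}]\big)^{1/2}\le1 .
\]
Theorem \ref{normal} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{known}]
Rescale so that $\sigma=1$, and let $\psi(s)=\log\int\exp(\theta s-n\theta^2/2)\,\Pi(d\theta)$. For a sample with sum $s$, we have $\log m(\y)=\psi(s)-\sum_iy_i^2/2$ up to a constant. The posterior mean and variance are $\psi'(s)$ and $\psi''(s)$. If $V_n\le1$, then $\partial_t^2\log m(\z,t)=\psi''-1\le0$, so (a) holds.

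Suppose $V_n>1$. The function $s-n\psi'(s)$ has negative derivative on the open set $\{\psi''>1\}$. So we can fix $s$ such that $\psi''(s)>1$ and $d=s-nc\ne0$, where $c=\psi'(s)$. For any sample with sum $s$,
\[
\log\frac{m(\y_{-i},t)}{m(\y)}=H(t,y_i),\qquad H(t,x)=\psi(s+t-x)-\psi(s)-\frac{t^2-x^2}2 .
\]
Convexity of $\psi$ gives $H(c,c+d)\ge d^2/2>0$. Also, $H(\cdot,c)$ has a strict local minimum, with value zero, at $c$. Choose $r>0$ so small that $H(c\pm r,c)>0$ and $H(t,c+d)>0$ for $|t-c|\le r$.

Take $y_2=\dots=y_n=x=c+\varepsilon$ and $y_1=c+d-(n-1)\varepsilon$, which have sum $s$. For small $\varepsilon\in(0,r)$, we still have $H(c\pm r,x)>0$, and $H(t,y_1)>0$ for $|t-c|\le r$. Thus $N_{\y}^>(c\pm r)=n$. On the other hand, $H(x,x)=0$ and $\partial_tH(x,x)=-\varepsilon$. So $N_{\y}(t_0)=1$ for $t_0$ slightly larger than $x$. This is a gap at each level $k\ge2$.

For the last claim we may assume that $\Pi$ is not a point mass. Let $Q'$ be a posterior based on $n+1$ observations. Its mean lies in the interior of the convex hull of the support of $\Pi$, and this interior is the range of $\psi'$. So some posterior $Q$ based on $n$ observations has the same mean. Now $\log(dQ'/dQ)$ is $-\theta^2/2$ plus an affine function of $\theta$, and therefore
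\[
0\le\int\log\frac{dQ'}{dQ}\,d(Q'-Q)=\tfrac12\{\Var_Q(\theta)-\Var_{Q'}(\theta)\}.
\]
Hence $V_{n+1}\le V_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(i) A density whose logarithm has second derivative at most $-c<0$ has variance at most $1/c$ \citep{Brascamp1976}. Thus $V_n\le(n/\sigma^2-C)^{-1}\le\sigma^2$. For the $t$ prior, $(\log\pi)''=(\nu+1)(\theta^2-\nu\tau^2)/(\theta^2+\nu\tau^2)^2$, which is largest at $\theta^2=3\nu\tau^2$.

(ii) We show that $V_n\le2\sigma^2/n$. Let $\kappa=1/(1+\tau^2)$ and $v=n\bar y^2/(2\sigma^2)$; by continuity we may assume $v>0$. Given $\kappa$ and $\y$, $\theta$ has mean $(1-\kappa)\bar y$ and variance $(1-\kappa)\sigma^2/n$. The posterior density of $X=v\kappa$ is proportional to $e^{-x}(v-x)^{-1/2}$ on $(0,v)$. Let $M$ be its mean. Integrating the derivative of $x(v-x)^{1/2}e^{-x}$ gives $\E[X^2|\y]=(v+3/2)M-v$. Therefore
\[
\frac{n}{\sigma^2}\Var(\theta|\y)=1-\frac Mv+\frac{2\Var(X|\y)}v=2M-1+\frac{2M(1-M)}{v}.
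\]
If $M\le1$ this is at most $1$, because $M\le v$. If $1\le M\le3/2$ it is at most $2$. It remains to check that $M\le3/2$. Substituting $x=v(1-u^2)$ shows that $3/2-M$ has the sign of
\[
\int_0^1\Big\{\frac32-v(1-u^2)\Big\}e^{vu^2}du=\sum_{j\ge0}\frac{v^j}{j!\,(2j+1)}\Big(\frac32-\frac{2j}{2j-1}\Big)\ge\frac32-\frac v6+\frac{v^2}{60}>0 .
\]

(iii) For some sample, the posterior mean is the midpoint of the interval. The posterior variance then exceeds $\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fh}]
An affine change of the data, which rescales $b$, reduces the problem to $\mu=0$ and $\eta=1$. Let $\nu=(n+a)/2$, and let $\phi$ be the standard normal density. Integrating out $\sigma$ shows that $m(x,\dots,x,t)$ is proportional to
\[
M(x,t)=\int D_t(\theta)^{-\nu}\phi(\theta)\,d\theta,\qquad D_t(\theta)=b+(n-1)(x-\theta)^2+(t-\theta)^2 .
\]
For the sample $(x,\dots,x)$, all $n$ comparisons coincide. If $x>0$, then
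\[
\partial_tM(x,t)\big|_{t=x}=2\nu\int_0^\infty u\,(b+nu^2)^{-\nu-1}\{\phi(x+u)-\phi(x-u)\}\,du<0,
\]
so $M(x,t_2)>M(x,x)$ for some $t_2\in(x/2,x)$. To obtain a gap at every level, it is therefore enough to find $x>0$ with
\begin{equation}\label{target}
M(x,0)>M(x,x)>M(x,x/2).
\end{equation}

Let $x_0^2=\frac32n\log n$ and $B=(nx^2)^{-\nu}$. Below, $n\to\infty$, and the estimates are uniform over $x\ge x_0$ and $t\in\{0,x/2\}$. For $\theta\in[0,1]$ we have $D_0\le nx^2$, so $M(x,0)\ge B/3$. The contributions to $M(x,t)$ from outside $J=[-x,x/10]$ are bounded as follows:
\begin{center}
\begin{tabular}{lll}
range & lower bound on $D_t$ & upper bound on contribution\\\hline
$\theta<-x$ & $nx^2$ & $B\,e^{-x^2/2}$\\
$x/10<\theta\le9x/10$ & $nx^2/200$ & $B\,200^{\nu}e^{-x^2/200}$\\
$\theta>9x/10$ & $x^2/8$ & $B\,(8n)^{\nu}e^{-0.405x^2}$
\end{tabular}
\end{center}
The last row uses $D_t\ge(n-1)(x-t)^2/n$. All three contributions are $o(B)$; for the last, $\nu\log(8n)\sim\frac12n\log n$ while $0.405x^2\ge0.6\,n\log n$.

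On $J$ we have $nx^2/2\le D_0\le4nx^2$ and $D_{x/2}-D_0=x^2/4-x\theta\ge3x^2/20$. Hence, for large $n$ and all $x\ge x_0$,
\begin{equation}\label{valley}
\frac{M(x,x/2)}{M(x,0)}\le\Big(1+\frac3{80n}\Big)^{-\nu}+o(1)=e^{-3/160}+o(1)<0.99 .
\end{equation}
The same bounds give $M(x,0)\le(2^\nu+o(1))B$, so that $M(x_0,0)\le\exp\{-(1+o(1))n\log n\}$. Integrating over $[x_0-n^{-1/2},x_0]$ gives
\[
M(x_0,x_0)\ge n^{-1/2}(b+1)^{-\nu}\phi(x_0)=\exp\{-(\tfrac34+o(1))n\log n\}.
\]
Thus $M(x,x)/M(x,0)>1$ at $x=x_0$ when $n$ is large.

Now fix such an $n$ and let $x\to\infty$. Use dominated convergence on $\theta\le x/2$, and the bound $b^{-\nu}e^{-x^2/8}$ for the rest of the integral. This gives $x^{2\nu}M(x,x)\to n^{-\nu}$ and $x^{2\nu}M(x,0)\to(n-1)^{-\nu}$. The ratio $M(x,x)/M(x,0)$ therefore tends to $(1-1/n)^\nu\le e^{-1/2}$. By continuity it equals $0.99$ at some $x>x_0$. Together with Equation \ref{valley}, this proves Equation \ref{target}.
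\end{proof}

\end{document}
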